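# A short proof of norm inflation for the critical SQG equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Luo proved that the critical SQG equation on $\mathbb R^2$ and $\mathbb T^2$ exhibits large-data norm inflation in $H^1$, and small-data norm inflation in $W^{s,p}$ for $1<p<2$, $1\le s<2/p$. We give a short proof of both results. The only estimate made on the solution is one linear $L^2$ energy inequality. The growth of its Sobolev norms is detected by a single test function.

## 1. Introduction

Let $\Omega$ be $\mathbb R^2$ or $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$, and let $\Lambda=(-\Delta)^{1/2}$. The critical surface quasi-geostrophic (SQG) equation is
$$
\partial_t\theta+u[\theta]\cdot\nabla\theta+\Lambda\theta=0,\qquad u[\theta]=\nabla^\perp\Lambda^{-1}\theta,\qquad \theta(0)=\theta_0. \tag{1}
$$
Thus $u[\theta]=m(D)\theta$, where $m(\xi)=i\xi^\perp/|\xi|$, $m(0)=0$ and $\xi^\perp=(-\xi_2,\xi_1)$. The field $u[\theta]$ is real and divergence free, and $\|u[\theta]\|_2\le\|\theta\|_2$. We write $\|h\|_{W^{s,p}}=\|(1-\Delta)^{s/2}h\|_p$ and $H^s=W^{s,2}$. A function on the plane supported inside one period cell is also regarded as a function on the torus.

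**Theorem 1** (Guo–Luo [GL, Theorems 1.1 and 1.4]). *Let $\Omega=\mathbb R^2$ or $\mathbb T^2$, and let $\varepsilon>0$.*

*(a) There are $\theta_0\in C_c^\infty$ and $0<t_*\le\varepsilon$ such that the smooth solution of (1) satisfies*
$$
\|\theta_0\|_{H^{1-\varepsilon}}\le\varepsilon,\qquad \frac{\|\theta(t_*)\|_{H^1}}{\|\theta_0\|_{H^1}}\ge\varepsilon^{-1}.
$$

*(b) Let $1<p<2$ and $1\le s<2/p$. There are $\theta_0\in C_c^\infty$ and $0<t_*\le\varepsilon$ such that the smooth solution of (1) satisfies*
$$
\|\theta_0\|_{W^{s,p}}\le\varepsilon,\qquad \|\theta(t_*)\|_{W^{s,p}}\ge\varepsilon^{-1}.
$$

### Previous work

To my knowledge, the proof in [GL] is the only earlier one. It uses an approximate solution of Córdoba and Martínez-Zoroa [CM1, CM2], in which a radial vortex shears a rapidly oscillating wave. Guo and Luo show that the approximate solution grows and that the true solution stays close to it in $W^{k,q}$, for all $0\le k\le2$ and $1<q<\infty$.

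### What is new

We keep the approximate solution and replace the analysis. The main point is that closeness in the norm that inflates is unnecessary. It suffices for the error to be smaller in $L^2$ than the wave. The $L^2$ estimate is linear, and its Gronwall factor involves only the explicit approximate solution. This leads to the following simplifications.

| In [GL] | Here |
|---|---|
| Stationary phase expansion of the wave's velocity, with all derivatives and spatial decay (§2.4, §A.2) | An $L^2$ limit with no rate, by dominated convergence |
| Residual estimates in every $W^{k,q}$ (§3) | The residual in $L^2$ only |
| Energy estimates in $L^q$, $W^{1,q}$ and $W^{2,q}$, the Córdoba–Córdoba inequality, Besov interpolation and a bootstrap (§4) | One $L^2$ inequality and one test function |
| Lattice sums with cancellation for $\mathbb T^2$ (§5) | Convergence of a Riemann sum |

We prove the following more general statement, in which the amplitude $A$ and the concentration $\lambda$ are independent.

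**Theorem 2.** *Let $1<p<\infty$ and $1\le s\le2$. There are constants $c_0,C_0>0$, depending only on $s$ and $p$, with the following property. For every $T\ge1$ there are a nonzero $V_0\in C_c^\infty(\mathbb R^2)$ and $M\ge1$ such that, for all $A,\lambda\ge M$, the solution of (1) on $\Omega$ with $\theta_0(x)=AV_0(\lambda x)$ satisfies*
$$
\|\theta_0\|_{W^{s,p}}\le C_0A\lambda^{s-2/p},\qquad \|\theta(t_*)\|_{W^{s,p}}\ge c_0T^sA\lambda^{s-2/p},\qquad t_*=\frac{T}{A\lambda}.
$$

*Proof of Theorem 1 from Theorem 2.* We may assume $\varepsilon<1$. In case (a) put $s=1$ and $p=2$. In both cases fix $T\ge1$ with $c_0T^s\ge C_0\varepsilon^{-2}$.

(a) Take $A=M$. The ratio of the $H^1$ norms is at least $\varepsilon^{-2}$. As $\lambda\to\infty$ we have $t_*\to0$ and
$$
\|\theta_0\|_{H^{1-\varepsilon}}\le\|\theta_0\|_2^{\varepsilon}\,\|\theta_0\|_{H^1}^{1-\varepsilon}=O(\lambda^{-\varepsilon}).
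$$

(b) Take $A=\varepsilon\lambda^{2/p-s}/C_0$. Since $s<2/p$, we have $A\ge M$ and $t_*\le\varepsilon$ for large $\lambda$. Theorem 2 then gives both bounds. ∎

### Credits and outside results

Rescaling to make the linear term small is a standard device in norm inflation; see Christ–Colliander–Tao [CCT] and, for viscous fluids, Feng–Wang–Wu [FWW]. Deducing Sobolev growth from a low-order estimate also has precedents. Alazard and Carles [AC] do this for Schrödinger equations. For inviscid SQG in $H^s$, $1<s<2$, Chen, Miao and Xie [CMX] combine an $L^2$ difference bound with interpolation, after a $C^{1,\alpha}$ bootstrap. Formula (7) below is the classical leading term of geometric optics, and we prove it directly.

We use two outside facts.

First, for $\theta_0\in C_c^\infty(\Omega)$, equation (1) has a unique global smooth solution, continuous in time with values in every $H^k$. See [KNV] for $\mathbb T^2$ and [DD] for $\mathbb R^2$. This fact is also used in [GL, §4.1]. We need only existence and smoothness, and use no quantitative bound from it.

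Second, we use the standard interpolation inequality
$$
\|h\|_{W^{\sigma,q}}\le C_{\sigma,q}\,\|h\|_q^{1-\sigma/2}\,\|(1-\Delta)h\|_q^{\sigma/2},\qquad 0\le\sigma\le2,\quad 1<q<\infty. \tag{2}
$$
This is the moment inequality [P, §2.6] for the operator $1-\Delta$ on $L^q(\Omega)$.

## 2. Proof of Theorem 2

Fix $T\ge1$. We will choose a large integer $N$, and then $M$. The constants $c,C>0$ depend only on $s$, $p$ and two profiles $f,g$ that are fixed once and for all. They never depend on $T,N,A,\lambda$. Steps 1 and 2 take place on $\mathbb R^2$.

### Step 1. A wave sheared by a vortex

Use polar coordinates $(r,\alpha)$, and let $B_R=\{r<R\}$. Fix a radial function $f\in C_c^\infty(B_1)$ with $f\ge0$ and $f\not\equiv0$. Its stream function $\psi=\Lambda^{-1}f=\frac1{2\pi}|x|^{-1}*f$ is smooth and radial, so
$$
u[f]\cdot\nabla=\omega(r)\,\partial_\alpha,\qquad \omega(r)=\psi'(r)/r .
$$
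Since $\psi$ is positive and tends to $0$ at infinity, it is not of the form $ar^2+b$ on $(1,\infty)$. Hence $\omega$ is not constant there. Fix $R>1$ and a real radial function $g\in C_c^\infty(\{1<r<R\})$ with $g\omega'\not\equiv0$. Put
$$
\phi=\alpha-t\omega(r),\qquad W=g\cos N\phi,\qquad V=f+N^{-s}W,\qquad V_0=V(0).
$$
Although $\alpha$ is multivalued, $e^{iN\phi}$ and $\nabla\phi$ are smooth and single-valued for $r>0$, and $|\nabla\phi|\ge1/r$.

Differentiating $W$, and integrating $|\partial_rW|^2$ first in $\alpha$, we get
$$
\begin{aligned}
|\nabla^jW(t)|&\le C\big(N(1+t)\big)^j\qquad(j=0,1,2),\\
\|\nabla W(t)\|_2^2&\ge\pi\int_1^R\big(g'^2+N^2t^2g^2\omega'^2\big)\,r\,dr\ \ge\ c(Nt)^2 .
\end{aligned} \tag{3}
$$
Because $s\ge1$ and $V$ is supported in $B_R$, it follows that
$$
\|\nabla V(t)\|_\infty+\|\nabla V(t)\|_2\le CT\qquad(0\le t\le T). \tag{4}
$$
Finally, $(\partial_t+\omega\partial_\alpha)V=0$, and therefore
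$$
\partial_tV+u[V]\cdot\nabla V=N^{-s}\,u[W]\cdot\nabla V. \tag{5}
$$

### Step 2. The residual is smaller than the wave

We claim that
$$
\delta_N:=\int_0^T\|u[W]\cdot\nabla V\|_2\,dt\longrightarrow0\qquad\text{as }N\to\infty. \tag{6}
$$
By (4) the integrand is at most $CT$, so it suffices to show that it tends to $0$ for each fixed $t$. Let $Z=ge^{iN\phi}$. In this step $o(1)$ denotes a function tending to $0$ in $L^2(\mathbb R^2)$ as $N\to\infty$.

Fix $y\in\mathbb R^2$. By Taylor's formula, $N\phi(x-y/N)=N\phi(x)-y\cdot\nabla\phi(x)+O(1/N)$, uniformly for $x\in\operatorname{supp}g$. Also $g(\cdot-y/N)=g+o(1)$. Hence
$$
d_N(y):=\big\|Z(\cdot-y/N)-e^{-iy\cdot\nabla\phi}Z\big\|_2\longrightarrow0,\qquad d_N(y)\le2\|g\|_2 .
$$
Any $b\in C_c^\infty(\mathbb R^2)$ can be written as $b(\xi)=\int k(y)e^{-iy\cdot\xi}\,dy$ with $k\in L^1$. Then $b(D/N)Z=\int k(y)Z(\cdot-y/N)\,dy$, and dominated convergence gives
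$$
\|b(D/N)Z-b(\nabla\phi)Z\|_2\le\int|k(y)|\,d_N(y)\,dy\longrightarrow0 .
$$

Choose $\chi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ equal to $1$ on the compact set $\nabla\phi(\operatorname{supp}g)$. Apply the last limit with $b=\chi$, and then with $b=m\chi$. Since $m$ is bounded and homogeneous of degree $0$,
$$
m(D)Z=m(D)\chi(D/N)Z+o(1)=(m\chi)(D/N)Z+o(1)=m(\nabla\phi)Z+o(1).
$$
Taking real parts,
$$
u[W]=v+o(1),\qquad v=-g\sin(N\phi)\,\frac{\nabla^\perp\phi}{|\nabla\phi|}. \tag{7}
$$
The field $v$ vanishes on $\operatorname{supp}f$ and is orthogonal to $\nabla\phi$. Thus $v\cdot\nabla V=N^{-s}\cos(N\phi)\,v\cdot\nabla g$. By (4) and (7),
$$
\|u[W]\cdot\nabla V\|_2\le CT\,\|u[W]-v\|_2+CN^{-s}\longrightarrow0 .
$$
This proves (6).

### Step 3. The $L^2$ estimate

Let $A\ge1$ and $\lambda\ge R$. Let $\theta$ solve (1) with $\theta_0=AV_0(\lambda\,\cdot)$, and define $\Theta$ by
$$
\theta(t,x)=A\,\Theta(A\lambda t,\lambda x).
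$$
Then $\Theta$ lives on $\lambda\Omega$, which is $\mathbb R^2$ or $\mathbb R^2/2\pi\lambda\mathbb Z^2$. Write $u_\lambda$ for the velocity operator on $\lambda\Omega$, and keep $u$ for the one on the plane. We have
$$
\partial_t\Theta+u_\lambda[\Theta]\cdot\nabla\Theta+A^{-1}\Lambda\Theta=0,\qquad\Theta(0)=V_0 .
$$
By (5), the difference $\eta=\Theta-V$ satisfies $\eta(0)=0$ and
$$
\partial_t\eta+u_\lambda[\Theta]\cdot\nabla\eta+A^{-1}\Lambda\eta=-u_\lambda[\eta]\cdot\nabla V-E,
$$
where
$$
E=N^{-s}u[W]\cdot\nabla V+\big(u_\lambda[V]-u[V]\big)\cdot\nabla V+A^{-1}\Lambda V .
$$
The first two terms of $E$ are supported in $B_R$, so they make sense on either domain.

Multiply by $\eta$ and integrate. The transport term vanishes and the dissipative term is nonnegative, so
$$
\tfrac12\tfrac{d}{dt}\|\eta\|_2^2\le\|\nabla V\|_\infty\|\eta\|_2^2+\|E\|_2\|\eta\|_2 .
$$
By Gronwall's inequality, (4) and the identity $\|\Lambda V\|_2=\|\nabla V\|_2$,
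$$
\|\eta(T)\|_2\le e^{CT^2}\Big(N^{-s}\delta_N+\rho_{N,\lambda}+\frac{CT^2}{A}\Big), \tag{8}
$$
where
$$
\rho_{N,\lambda}=\int_0^T\big\|(u_\lambda[V]-u[V])\cdot\nabla V\big\|_2\,dt .
$$

On the plane, $\rho_{N,\lambda}=0$. On the torus, let $\widehat V$ be the Fourier transform of $V$ on $\mathbb R^2$. Then
$$
u_\lambda[V](x)=\frac1{(2\pi\lambda)^2}\sum_{\xi\in\lambda^{-1}\mathbb Z^2}m(\xi)\widehat V(\xi)e^{ix\cdot\xi}
$$
is a Riemann sum for $u[V](x)=(2\pi)^{-2}\int m(\xi)\widehat V(\xi)e^{ix\cdot\xi}\,d\xi$. The integrand is continuous for $\xi\ne0$. For $t\le T$ it is bounded by $K(1+|\xi|)^{-3}$, with $K=K(N,T)$. So, for fixed $N$, we have $u_\lambda[V]\to u[V]$ pointwise and boundedly on $[0,T]\times B_R$ as $\lambda\to\infty$. Hence $\rho_{N,\lambda}\to0$.

Let $\kappa>0$ be a small constant, to be specified in Step 4 independently of $T,N,A,\lambda$. By (6), we can fix $N$ with $e^{CT^2}\delta_N\le\kappa/2$. By (8), there is then $M\ge R$ such that
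$$
\|\eta(T)\|_2\le\kappa N^{-s}\qquad\text{for all }A,\lambda\ge M. \tag{9}
$$

### Step 4. Testing against the wave

Suppose that $h\in C_c^\infty(B_R)$ satisfies $|h|\le C$ and $|\Delta h|\le C\mu^2$ for some $\mu\ge1$. Then (2) gives
$$
\|h(\lambda\,\cdot)\|_{W^{\sigma,q}(\Omega)}\le C_{\sigma,q}\,\lambda^{-2/q}(\lambda\mu)^\sigma. \tag{10}
$$
Apply this to $f$ with $\mu=1$, and to $W(0)$ with $\mu=N$. Since $V_0=f+N^{-s}W(0)$, we obtain the upper bound $\|\theta_0\|_{W^{s,p}}\le C_0A\lambda^{s-2/p}$.

For the lower bound, put $w=W(T)$ and $\zeta=(\lambda^{-2}-\Delta)w$. Consider
$$
I=\int_\Omega\theta(t_*)\,(1-\Delta)\big[w(\lambda\,\cdot)\big]\,dx=A\int_{\lambda\Omega}\Theta(T)\,\zeta\,dx .
$$
Here $\Theta(T)=f+N^{-s}w+\eta(T)$, and $f\zeta=0$ because the supports are disjoint. By (3),
$$
\int w\zeta\ge\|\nabla w\|_2^2\ge c(NT)^2,\qquad\|\zeta\|_2\le C(NT)^2 .
$$
Take $\kappa=c/(2C)$, with these two constants. Then (9) yields
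$$
I\ge\tfrac c2\,AN^{-s}(NT)^2 .
$$

On the other hand, split $1-\Delta=(1-\Delta)^{s/2}(1-\Delta)^{(2-s)/2}$ and move the first factor onto $\theta(t_*)$. Let $p'=p/(p-1)$. Hölder's inequality and (10) with $\mu=NT$ give
$$
I\le\|\theta(t_*)\|_{W^{s,p}}\,\|w(\lambda\,\cdot)\|_{W^{2-s,p'}}\le C\,\|\theta(t_*)\|_{W^{s,p}}\,\lambda^{2/p-s}(NT)^{2-s}.
$$
Comparing the two bounds on $I$, we obtain $\|\theta(t_*)\|_{W^{s,p}}\ge c_0T^sA\lambda^{s-2/p}$. ∎

## 3. Remarks

**Higher regularity.** Theorem 2 holds for every $s\ge1$. This includes the growth in $H^s$, $s>1$, stated in [GL, Remark 1.3]. Steps 1–3 are unchanged. In Step 4, take an integer $n\ge s/2$, replace $1-\Delta$ by $(1-\Delta)^n$ in $I$, and put $\zeta=(\lambda^{-2}-\Delta)^nw$. The upper bound in (3) holds for every $j$. Hence $\|\zeta\|_2\le C(NT)^{2n}$, and interpolation gives (10) for $f$, $W(0)$ and $w$ in the range $0\le\sigma\le2n$. Hölder's inequality on the Fourier side gives
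$$
\int w\zeta\ge\|\Lambda^nw\|_2^2\ge\|\nabla w\|_2^{2n}\,\|w\|_2^{2-2n}\ge c(NT)^{2n}.
$$
The two bounds on $I$ become
$$
cA\lambda^{2n-2}N^{-s}(NT)^{2n}\le I\le C\|\theta(t_*)\|_{W^{s,p}}\,\lambda^{-2/p'}(\lambda NT)^{2n-s},
$$
and the conclusion is the same.

**Limits of the method.** The hypothesis $s\ge1$ is used only to make (4) uniform in $N$. Like [GL], this paper does not settle small-data inflation in $H^s$ for $0<s<1$. We also do not recover the $W^{k,q}$ bounds on the remainder proved in [GL, Theorem 4.1], which Theorem 1 does not require.

## References

[AC] T. Alazard and R. Carles, *Loss of regularity for supercritical nonlinear Schrödinger equations*, Math. Ann. 343 (2009), 397–420.

[CCT] M. Christ, J. Colliander and T. Tao, *Ill-posedness for nonlinear Schrödinger and wave equations*, arXiv:math/0311048.

[CM1] D. Córdoba and L. Martínez-Zoroa, *Non existence and strong ill-posedness in $C^k$ and Sobolev spaces for SQG*, Adv. Math. 407 (2022); arXiv:2107.07463.

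[CM2] D. Córdoba and L. Martínez-Zoroa, *Global unique solutions with instantaneous loss of regularity for SQG with fractional diffusion*, Ann. PDE 10 (2024).

[CMX] Q. Chen, C. Miao and Y. Xie, *Instantaneous gap loss of Sobolev regularity for the surface quasi-geostrophic equation*, arXiv:2610.12011.

[DD] H. Dong and D. Du, *Global well-posedness and a decay estimate for the critical dissipative quasi-geostrophic equation in the whole space*, Discrete Contin. Dyn. Syst. 21 (2008), 1095–1101.

[FWW] Z. Feng, Y. Wang and J. Wu, *Sharp Sobolev thresholds and rapid rotation for Navier–Stokes equations with fractional horizontal dissipation*, arXiv:2611.24356.

[GL] D. Guo and X. Luo, *Norm inflation for the critical SQG equation*, arXiv:2512.08816.

[KNV] A. Kiselev, F. Nazarov and A. Volberg, *Global well-posedness for the critical 2D dissipative quasi-geostrophic equation*, Invent. Math. 167 (2007), 445–453.

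[P] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.
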